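\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{facts}[equation]{Facts}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\newcommand{\addN}{\add(\mathcal N)}
\newcommand{\covN}{\cov(\mathcal N)}
\newcommand{\nonN}{\non(\mathcal N)}
\newcommand{\covM}{\cov(\mathcal M)}
\newcommand{\nonM}{\non(\mathcal M)}
\newcommand{\covNone}{\cov(\mathcal N_{\omega_1})}
\newcommand{\nons}{\mathrm{non}^*}
\newcommand{\covs}{\mathrm{cov}^*}
\newcommand{\MA}{\mathrm{MA}}
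\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}

\title{Martin's Axiom and $\mathrm{cov}(\mathcal M)<\mathrm{non}(\mathcal M)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For regular $\kappa>\aleph_1$ and any $\lambda=\lambda^{<\kappa}>\kappa$, it is consistent that
\[
\aleph_1=\addN<\mathfrak p=\mathfrak b=\covM=\nonN=\kappa<\mathfrak d=\covN=\nonM=\lambda.
\]
On the other hand, ZFC proves that $\mathfrak p>\aleph_1$ and $\addN>\aleph_1$ together imply an $\omega_1$-dimensional version of $\nonM\le\covM$. In particular, $\MA_{\aleph_1}$ implies
\[
\covNone\le\mathfrak d .
\]
\end{abstract}

\maketitle

\section*{Introduction}

For Cicho\'n's diagram and the cardinal $\mathfrak p$ we refer to \cite{BJ,Bla}. Kellner, T\u{a}nasie and Tonti \cite{KTT} forced eight different values in the diagram. Ten values were reached in \cite{GKS}, in a second order in \cite{KST}, and without large cardinals in \cite{GKMS}. In \cite{GKMS2}, $\mathfrak p$ and the Martin's axiom numbers are controlled as well. These models are built from finite support ccc iterations. Such iterations are the standard way to force fragments of Martin's axiom, and they force
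\[
\nonM\le\covM .
\]
One would like to know how far this inequality is a limitation of the method, and how far it is a consequence of the axiom.

The reverse inequality is much harder to force with large values, cf.\ \cite[\S6]{CM}. The closest earlier work is by Brendle \cite{Bre}. Solving a problem of Miller, he forced
\[
\mathfrak b=\covM=\nonN=\kappa<\mathfrak d=\covN=\nonM=\lambda
\]
for regular uncountable $\kappa<\lambda$. His shattered iterations start with $\lambda$ random reals, and then add generics over small fragments of the random extension. It is natural to hope that treating all small ccc orders in this way gives $\MA_{<\kappa}$. We show that the plan works for $\sigma$-centered orders, and that ZFC refutes it for $\sigma$-linked ones.

There are two parts. In the first, we construct a ccc forcing that gives $\mathfrak p=\kappa$ and the values
\[
\xymatrix@=2.5ex{
 & \lambda\ar[r] & \lambda\ar[r] & \lambda\ar[r] & \lambda\ar[r] & \lambda\\
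 & & \kappa\ar[r]\ar[u] & \lambda\ar[u] & & \\
\aleph_1\ar[r] & \aleph_1\ar[r]\ar[uu] & \kappa\ar[r]\ar[u] & \kappa\ar[r]\ar[u] & \kappa\ar[uu] &
}
\]
in the diagram (Theorem~\ref{thm:model}). In fact $\MA_{<\kappa}$ holds for all orders with a strictly positive finitely additive measure. The cardinal $\lambda$ may be singular; forcing $\aleph_1<\covM<\nonM$ with $\nonM$ singular is listed as open in \cite[\S12]{CMU}. No amalgamated limits are used, and the chain condition takes half a page.

In the second part, we work in ZFC. The cardinals $\nonM$ and $\covM$ are about making one real eventually different from given reals. We define variants $\nons$ and $\covs$, which are about making $\aleph_1$ many reals different from each other at prescribed places. The main result (Theorem~\ref{thm:main}) is that
\[
\mathfrak p>\aleph_1\ \text{ and }\ \addN>\aleph_1\qquad\text{imply}\qquad\nons\le\covs .
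\]
Both hypotheses follow from $\MA_{\aleph_1}$ for $\sigma$-linked orders. One consequence is $\covNone\le\mathfrak d$, where $\mathcal N_{\omega_1}$ is the null ideal of $2^{\omega_1}$ (for this ideal see \cite{DP} and \cite[\S523]{Fre}). Another is that the value $\addN=\aleph_1$ above cannot be avoided. It holds in every model where $\mathfrak p=\kappa>\aleph_1$ and all but fewer than $\kappa$ of $\lambda$ given points of $2^{\omega_1}$ avoid each null set.

The results stop short of the one-dimensional question. We do not decide whether $\MA_{\aleph_1}$ implies $\nonM\le\covM$ itself, and our model has only three different values.

Several ideas are borrowed. Keeping a large measure algebra generic over partial generics is Brendle's idea. Adding the random reals last, in an auxiliary extension, is suggested by Pawlikowski's embedding of random${}*{}$Cohen into Cohen${}*{}$random \cite{Paw}. The counting in Lemma~\ref{lem:ccc} is in the style of Kelley \cite{Kel}, and Corollary~\ref{cor:fam} uses an argument of Kamburelis \cite{Kam}. The inequality in Theorem~\ref{thm:main} is derived in the same way as Rothberger's $\covN\le\nonM$.

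\section{The forcing}

\subsection{Generic measures}

\begin{assumption}
In this section, $\kappa$ is regular and uncountable, and $\kappa<\lambda=\lambda^{<\kappa}$. (So $\cf(\lambda)\ge\kappa$.)
\end{assumption}

We identify $2^\omega$ with $\mathcal P(\omega)$. Set $R=\lambda\times\kappa$, and let $I$ be the disjoint union of $R$ and $\lambda$. The coordinates in $R$ will carry random reals, and those in $\lambda$ will carry pseudo-intersections.

A set or function on a power of $2^\omega$ is \textbf{Baire} if it is Borel in a countable set of coordinates, called its support. Baire objects are given by codes and are reinterpreted in extensions. For $(2^\omega)^I$ there are $\lambda$ many codes. We write $\mu$ for the usual product measure; every null set is contained in a null Baire set.

Call a set $\mathcal F$ of Baire functions $(2^\omega)^I\to\mathcal P(\omega)$ \emph{small} if $|\mathcal F|<\kappa$ and $\mathcal F$ contains the constant functions with values $\omega\setminus n$, $n\in\omega$. By our cardinal arithmetic, we can fix small sets $\mathcal F_i$ for $i<\lambda$ such that:
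\begin{itemize}
\item the support of each $f\in\mathcal F_i$ is contained in $R\cup i$;
\item every small set equals $\mathcal F_i$ for $\lambda$ many $i$.
\end{itemize}
A set $w\subseteq I$ is \textbf{closed} if it contains the support of $f$ whenever $i\in w\cap\lambda$ and $f\in\mathcal F_i$. For example, $R\cup i$ is closed. As $\kappa$ is regular and uncountable, every set of size ${<}\kappa$ is contained in a closed set of size ${<}\kappa$.

\begin{definition}
$T$ is the finite support product, over $i<\lambda$, of the orders $([\omega]^{<\omega}\times\mathcal F_i)^{<\omega}$ under end-extension. We identify a $T$-generic filter $H$ with the sequences $H(i)=(s^i_n,f^i_n)_{n\in\omega}$ that it adds.

In $V[H]$, for $r\in(2^\omega)^R$ we define $x=\pi_H(r)\in(2^\omega)^I$ by $x\rest R=r$ and, by recursion on $i<\lambda$,
\begin{equation}\label{eq:decode}
x_i=\bigcup_{n\in\omega}\Bigl(s^i_n\cap\bigcap_{m<n}f^i_m(x)\Bigr).
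\end{equation}
(The empty intersection is $\omega$.) For a Baire set $X\subseteq(2^\omega)^I$, we set $\mu_H(X)=\mu(\pi_H^{-1}X)$.
\end{definition}

The order $T$ may collapse cardinals; it only serves to define an ideal. The first item below shows that $\mu_H$ is a well-defined probability measure.

\begin{facts}\label{facts:T}
\begin{enumerate}
\item[(a)] If $w$ is closed and $i\in w\cap\lambda$, then $r\mapsto\pi_H(r)_i$ is a Baire function with a code in $V[H\rest w]$ and support in $w\cap R$.
\item[(b)] For $t\in T$, the coordinatewise concatenation $t\cat H$ is again $T$-generic. It contains $t$, and $V[t\cat H]=V[H]$.
\item[(c)] Let $g$ be an $\omega$-valued Baire function in $V$ with support in the closed set $w$. For all $t\in T$ and $\varepsilon>0$, there are $N\in\omega$ and $t'\le t$ such that $t'(i)=t(i)$ for $i\notin w$, and $t'$ forces $\mu_H\{x:g(x)\ge N\}<\varepsilon$.
\end{enumerate}
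\end{facts}

\begin{proof}
(a) follows from \eqref{eq:decode} by induction on $i$. (b) holds because $p\mapsto t\cat p$ is an isomorphism from $T$ onto the conditions below $t$. For (c), by (a) the numbers $\mu_H\{x:g(x)\ge N\}$ can be computed in $V[H\rest w]$, and they tend to $0$. So a suitable $N$ is decided by strengthening $t\rest w$ in the factor $T\rest w$.
\end{proof}

\begin{definition}
In $V$, let $J$ be the $\sigma$-ideal of Baire sets $X\subseteq(2^\omega)^I$ such that $T$ forces $\mu_H(X)=0$. The forcing $P$ is the algebra of Baire sets modulo $J$.
\end{definition}

\subsection{The chain condition}

\begin{lemma}\label{lem:ccc}
$P$ is ccc.
\end{lemma}

\begin{proof}
Let $X_\alpha\notin J$ for $\alpha<\omega_1$. After thinning out, there are $\delta>0$ and conditions $t_\alpha\in T$ forcing $\mu_H(X_\alpha)>\delta$. We may also assume that the supports of the $t_\alpha$ form a $\Delta$-system with root $F$, and that for a single $n\in\omega$, all finite sets $s$ that occur in some $t_\alpha(i)$ with $i\in F$ are subsets of $n$.

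Let $C$ be the finite set of functions $c:F\to\mathcal P(n)$, and fix an integer $K>|C|/\delta$. From now on $\alpha<K$. Define $u\in T$ as follows.
\begin{itemize}
\item If $i\notin F$ is in the support of $t_\alpha$, then $u(i)=t_\alpha(i)$.
\item If $i\in F$, then $u(i)$ lists the pairs $(\emptyset,f)$ for all $f$ that occur in some $t_\alpha(i)$.
\item Otherwise $u(i)$ is empty.
\end{itemize}
For $c\in C$, let $t_c$ have support $F$, with $t_c(i)$ consisting of the single pair $(c(i),\omega)$. Let $H$ be $T$-generic, and put
\[
H_\alpha=(t_\alpha\rest F)\cat u\cat H,\qquad H_c=t_c\cat u\cat H .
\]
All of these are generic and generate $V[H]$, and $H_\alpha$ contains $t_\alpha$.

We claim that for each $\alpha$ and $r$ there is $c\in C$ with $\pi_{H_\alpha}(r)=\pi_{H_c}(r)$. Let $x=\pi_{H_\alpha}(r)$. For $i\in F$, let $c(i)\subseteq n$ be the part of the union \eqref{eq:decode} that comes from the entries of $t_\alpha(i)$. We show by induction on $i$ that $\pi_{H_c}(r)_i=x_i$. For $i\notin F$ this is clear, as $H_\alpha(i)=H_c(i)$. For $i\in F$, both $t_\alpha(i)$ and $t_c(i)$ contribute $c(i)$, and $u(i)$ contributes nothing. Every function that occurs in $t_\alpha(i)$ also occurs in $u(i)$. So each finite set from $H(i)$ is intersected with the same sets in both computations. This proves the claim.

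By the claim, $\delta<\mu_{H_\alpha}(X_\alpha)\le\sum_{c\in C}\mu_{H_c}(X_\alpha)$ for each $\alpha$. Hence
\[
\sum_{c\in C}\sum_{\alpha<K}\mu_{H_c}(X_\alpha)>K\delta>|C| .
\]
So for some $c$ the inner sum exceeds $1$, and then $\mu_{H_c}(X_\alpha\cap X_\beta)>0$ for some $\alpha\ne\beta$. As $H_c$ is generic, $X_\alpha\cap X_\beta\notin J$.
\end{proof}

Thus $P$ is a complete Boolean algebra. A $P$-generic filter $G$ determines a point $x\in(2^\omega)^I$, and induction on Borel rank shows that $x\in X$ iff $X\in G$, for all Baire sets $X$ of $V$. In particular, $x$ avoids every member of $J$. If $\dot a$ names a subset of $\omega$, then choosing Baire representatives for the truth values of $n\in\dot a$ gives a Baire function $f\in V$ such that $\dot a=f(x)$ is forced. It follows that $P$ forces $2^{\aleph_0}\le\lambda$.

\subsection{The values}

\begin{lemma}\label{lem:p}
$P$ forces $\mathfrak p\ge\kappa$. More precisely, it forces that $x_i\subseteq^*f(x)$ for all $f\in\mathcal F_i$, and that $x_i$ is infinite if all finite intersections of the sets $f(x)$, $f\in\mathcal F_i$, are infinite.
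\end{lemma}

\begin{proof}
The second sentence implies the first, since fewer than $\kappa$ names for reals are given by functions in a single $\mathcal F_i$, and we can take $\mathcal F_i$ to contain only these and the required constants.

Let $f\in\mathcal F_i$. By genericity of $H$, $f=f^i_m$ for some $m$. So on the range of $\pi_H$ we have $x_i\setminus f(x)\subseteq\bigcup_{n\le m}s^i_n$. Hence $\{x:x_i\not\subseteq^*f(x)\}\in J$.

Suppose that $X\in P$ forces all finite intersections to be infinite. Fix $n\in\omega$, $\varepsilon>0$ and $t\in T$. Let $a(x)$ be the intersection of the sets $f(x)$ for $f$ occurring in $t(i)$. Then $\{x\in X:a(x)\text{ is finite}\}\in J$. Let $g(x)=\min(a(x)\setminus n)$, or $0$ if this is undefined. Apply Facts~\ref{facts:T}(c) with $w=R\cup i$ to get $t'$ and $N$, and append the pair $(\{0,\dots,N-1\},\omega)$ to $t'(i)=t(i)$. Below the resulting condition, $g(x)\in x_i\setminus n$ for every $x$ in the range of $\pi_H$ such that $a(x)$ is infinite and $g(x)<N$. So this condition forces $\mu_H\{x\in X:x_i\subseteq n\}<\varepsilon$. As $t$ and $\varepsilon$ were arbitrary, $\{x\in X:x_i\subseteq n\}\in J$.
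\end{proof}

In $V[G]$, put $r_\beta=(x_{(\beta,\eta)})_{\eta<\kappa}$ for $\beta<\lambda$.

\begin{lemma}\label{lem:sierp}
Let $1\le\theta\le\kappa$. In $V[G]$, each null subset of $(2^\omega)^\theta$ contains $r_\beta\rest\theta$ for fewer than $\kappa$ many $\beta$.
\end{lemma}

\begin{proof}
We may assume that the null set is Baire. By ccc, it has a countable support $v\in V$. The usual coding of null $G_\delta$ sets gives a Borel set $U\subseteq2^\omega\times(2^\omega)^v$ such that, in every extension, all vertical sections of $U$ are null and every null set is contained in one of them. So our set is covered by the section at $f(x)$, for some Baire function $f\in V$.

Let $w$ be a closed set of size ${<}\kappa$ that contains the support of $f$. Suppose that $w$ misses $\{\beta\}\times\kappa$. By Facts~\ref{facts:T}(a), $f(\pi_H(r))$ does not depend on these coordinates of $r$. By Fubini's theorem, the set $\{x:(f(x),r_\beta\rest v)\in U\}$ is $\mu_H$-null, and so it is in $J$.
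\end{proof}

Let $S$ be the set of those $i$ for which $\mathcal F_i$ contains only the required constants. Then $|S|=\lambda$. For $i\in S$ the set $x_i$ is infinite, and we put $h_i(n)=\min(x_i\setminus n)$.

\begin{lemma}\label{lem:unb}
In $V[G]$, each function in $\omega^\omega$ dominates $h_i$ for fewer than $\kappa$ many $i\in S$.
\end{lemma}

\begin{proof}
Write the function as $f(x)$, let $w$ be a closed set of size ${<}\kappa$ that contains the support of $f$, and let $i\in S\setminus w$. Fix $n_0\in\omega$, $\varepsilon>0$ and $t\in T$. Choose $n\ge n_0$ such that all finite sets in $t(i)$ are subsets of $n$. Apply Facts~\ref{facts:T}(c) to $g(x)=f(x)(n)$ to get $t'$ and $N$, and append $(\emptyset,\omega\setminus N)$ to $t'(i)=t(i)$. The resulting condition forces $x_i\cap[n,N)=\emptyset$ on the range of $\pi_H$. So it forces $h_i(n)>f(x)(n)$ outside a set of measure ${<}\varepsilon$. Hence the set of $x$ with $h_i(n)\le f(x)(n)$ for all $n\ge n_0$ is in $J$.
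\end{proof}

\begin{theorem}\label{thm:model}
The ccc forcing $P$ forces $\addN=\aleph_1$ and
\[
\mathfrak p=\mathfrak b=\covM=\nonN=\kappa<\mathfrak d=\covN=\nonM=2^{\aleph_0}=\lambda .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sierp} for $\theta=1$, the reals $x_{(\beta,0)}$ for $\beta<\kappa$ form a non-null set, and fewer than $\lambda$ null sets cannot contain $x_{(\beta,0)}$ for all $\beta<\lambda$. So $\nonN\le\kappa$ and $\covN\ge\lambda$. In the same way, Lemma~\ref{lem:unb} gives $\mathfrak b\le\kappa$ and $\mathfrak d\ge\lambda$. The displayed values now follow from $\kappa\le\mathfrak p\le\min(\mathfrak b,\covM)$, from $2^{\aleph_0}\le\lambda$, and from Cicho\'n's diagram.

If $\kappa=\aleph_1$, then $\addN=\aleph_1$ is clear. Otherwise it follows from Lemma~\ref{lem:sierp} for $\theta=\omega_1$ and Corollary~\ref{cor:measure}(c) below, whose proof does not use this section.
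\end{proof}

We will use Bell's theorem twice: $\MA_\theta$ for $\sigma$-centered orders holds iff $\theta<\mathfrak p$ \cite{Bel}.

\begin{corollary}\label{cor:fam}
$P$ forces $\MA_{<\kappa}$ for all orders $Q$ whose regular open algebra carries a strictly positive finitely additive measure.
\end{corollary}

\begin{proof}
Suppose we are given $\theta$ dense sets, where $\aleph_0\le\theta<\kappa$. Let $Q_0$ be the trace of $Q$ on an elementary submodel of size $\theta$ that contains them. It suffices to show that $Q_0$ is $\sigma$-centered.

The Boolean algebra generated by $Q_0$ embeds into a probability algebra of Maharam type ${\le}\theta$. By Maharam's theorem, it therefore embeds into the measure algebra of $2^\theta$. Let the Baire set $A_q\subseteq2^\theta$ represent $q\in Q_0$. By Lemma~\ref{lem:sierp}, $(2^\theta)^\omega$ is not covered by $\theta$ null sets. So there are points $p_n\in2^\theta$, $n\in\omega$, such that each $A_q$ contains some $p_n$, and no $p_n$ lies in a null set of the form $A_{q_1}\cap\dots\cap A_{q_k}$. The sets $\{q:p_n\in A_q\}$ cover $Q_0$, and by elementarity they are centered in $Q_0$.
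\end{proof}

\section{The inequality in dimension \texorpdfstring{$\omega_1$}{omega1}}

\subsection{Arrays and tests}

Recall that $\nonM$ is the least size of a family in $\omega^\omega$ such that no function is eventually different from all its members. Dually, $\covM$ is the least size of a family that contains, for each function, one that is eventually different from it \cite[2.4.1 and 2.4.7]{BJ}. Here are the versions that we need.

\begin{definition}
An \textbf{array} is a sequence $y=(y_\eta)_{\eta<\omega_1}$ of elements of $\omega^\omega$. A \textbf{test} is a function $\sigma:\omega\to[\omega_1]^2$. The array $y$ \textbf{passes} $\sigma$ if for all but finitely many $n$,
\[
y_\eta(n)\ne y_\zeta(n),\qquad\text{where }\sigma(n)=\{\eta,\zeta\}.
\]
\begin{itemize}
\item $\nons$ is the least size of a set of tests such that no array passes all of them.
\item If $\nons>\aleph_1$, then $\covs$ is the least size of a set $Y$ of arrays such that for any $\aleph_1$ many tests, some member of $Y$ passes all of them.
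\end{itemize}
\end{definition}

Fix distinct reals $z_\eta\in2^\omega$ for $\eta<\omega_1$. Identifying $2^{<\omega}$ with $\omega$, we get two kinds of arrays. For $g\in\omega^\omega$ and $r\in(2^\omega)^{\omega_1}$, put
\[
y^g_\eta(n)=z_\eta\rest g(n),\qquad y^r_\eta(n)=r_\eta\rest n .
\]

\begin{lemma}\label{lem:connect}
\begin{enumerate}
\item[(a)] For each test $\sigma$ there is $g_\sigma\in\omega^\omega$ such that $y^g$ passes $\sigma$ whenever $g\ge^*g_\sigma$. The set of $r$ such that $y^r$ does not pass $\sigma$ is null.
\item[(b)] $\max(\mathfrak b,\covNone)\le\nons\le\nonM$.
\item[(c)] If $\mathfrak b>\aleph_1$, then $\covM\le\covs\le\mathfrak d$. Moreover, $\covs\le|X|$ for every $X\subseteq(2^\omega)^{\omega_1}$ that is not covered by $\aleph_1$ null sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\sigma(n)=\{\eta,\zeta\}$, let $g_\sigma(n)$ be least with $z_\eta\rest g_\sigma(n)\ne z_\zeta\rest g_\sigma(n)$. The probability of $r_\eta\rest n=r_\zeta\rest n$ is $2^{-n}$, so the second claim follows by Borel--Cantelli.

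This gives the lower bound in (b) and the upper bounds in (c). For the other two inequalities, let $\Sigma_\xi=([\xi]^2)^\omega$ for $\omega\le\xi<\omega_1$; this is a copy of the Baire space. Say that $\xi$ is \emph{large for} $y$ if for every $n$ the map $\eta\mapsto y_\eta(n)$ is not injective on $\xi$. Every array has a large $\xi$, and then the tests in $\Sigma_\xi$ that it passes form a meager set.

Choose in each $\Sigma_\xi$ a nonmeager set of size $\nonM$. No array passes all tests in the union of these sets, so $\nons\le\nonM$. Given fewer than $\covM$ arrays, choose for each $\xi$ a test in $\Sigma_\xi$ that is not passed by any of those for which $\xi$ is large. None of the arrays passes all these $\aleph_1$ tests, so $\covM\le\covs$.
\end{proof}

\subsection{Close pairs}

Fix injections $e_\xi:\xi\to\omega$ for $\xi<\omega_1$, and a bijection $\langle\cdot,\cdot\rangle:\omega^2\to\omega$ that is increasing in each variable.

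\begin{definition}
For $\eta<\xi<\omega_1$, define $\tau_{\eta,\xi}:\omega\to[\omega_1]^2$ by
\[
\tau_{\eta,\xi}(l)=
\begin{cases}
\{\zeta,\xi\}&\text{if }l=2e_\eta(\zeta)+1,\text{ where }\zeta<\eta,\\
\{\zeta,\eta\}&\text{if }l=2e_\xi(\zeta)+2,\text{ where }\zeta<\xi\text{ and }\zeta\ne\eta,\\
\{\eta,\xi\}&\text{for all other }l\text{ (in particular for }l=0).
\end{cases}
\]
We say that $\eta$ is \textbf{$m$-close to $\xi$ in} the array $y$ if, for some $l$, the two functions $y_\alpha$ with $\alpha\in\tau_{\eta,\xi}(l)$ agree on $\{0,\dots,\langle m,l\rangle\}$.
\end{definition}

Clearly $m$-close implies $m'$-close for $m'\le m$. Closeness is a rare event, in the sense that a single test can forbid it for infinitely many $\eta$. Nevertheless, we can partition $\omega_1$ into countably many sets on which it is the rule. For $c:\omega_1\to\omega$ we write
\[
C^c_\xi=\{\eta<\xi: c(\eta)=c(\xi)\}.
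\]

\begin{lemma}\label{lem:partition}
Assume $\mathfrak p>\aleph_1$, and let $y$ be an array. There is $c:\omega_1\to\omega$ such that for all $\xi$ and $m$, all but finitely many $\eta\in C^c_\xi$ are $m$-close to $\xi$ in $y$.
\end{lemma}

\begin{proof}
Let $Q$ consist of the pairs $(f,m)$, where $f$ is a finite partial function from $\omega_1$ to $\omega$ and $m\in\omega$. Put $(f',m')\le(f,m)$ if $f'\supseteq f$, $m'\ge m$, and the following holds: whenever $\xi\in\dom f$, $\eta\in\dom f'\setminus\dom f$, $\eta<\xi$ and $f'(\eta)=f(\xi)$, then $\eta$ is $m$-close to $\xi$. This relation is transitive.

We show that $Q$ is $\sigma$-centered. Given $(f,m)$, let $\xi_0<\dots<\xi_{k-1}$ list $\dom f$. Let $L$ be least such that the sequences $z_{\xi_i}\rest L$ are distinct, $L>\langle m,0\rangle$, and
\[
L>\langle m,\,2e_{\xi_j}(\xi_i)+2\rangle\qquad\text{for all }i<j<k .
\]
The \emph{type} of $(f,m)$ consists of $m$, $k$, $L$ and the list of triples $(f(\xi_i),\,z_{\xi_i}\rest L,\,y_{\xi_i}\rest L)$. There are countably many types.

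Let $(f,m)$ and $(f',m)$ have the same type, and let $\xi'_0<\dots<\xi'_{k-1}$ list $\dom f'$. If $\xi_i=\xi'_j$, then $i=j$, by the condition on $z$. So $f\cup f'$ is a function. Suppose that $\xi=\xi_i$, that $\eta=\xi'_j\notin\dom f$, and that $\eta<\xi$. We check that $\eta$ is $m$-close to $\xi$.
\begin{itemize}
\item If $j=i$, then $y_\eta\rest L=y_\xi\rest L$. Use $l=0$.
\item If $j<i$, let $\zeta=\xi_j$. Then $\zeta<\xi$, $\zeta\ne\eta$ and $y_\zeta\rest L=y_\eta\rest L$. Use $l=2e_\xi(\zeta)+2$.
\item If $j>i$, let $\zeta=\xi'_i$. Then $\zeta<\eta$ and $y_\zeta\rest L=y_\xi\rest L$. Use $l=2e_\eta(\zeta)+1$.
\end{itemize}
In each case $\langle m,l\rangle<L$, in the last one because $L$ is also the number attached to $(f',m)$. It follows that for finitely many conditions $(f_a,m)$ of the same type, $(\bigcup_af_a,m)$ is a common extension.

For all $\xi$ and $m$, the conditions $(f,m')$ with $\xi\in\dom f$ and $m'\ge m$ are dense, since a new ordinal can be given an unused color. By Bell's theorem, some filter meets these $\aleph_1$ dense sets. Let $c$ be the union of its first coordinates. If $(f,m')$ is in the filter, $\xi\in\dom f$ and $m'\ge m$, then every $\eta\in C^c_\xi\setminus\dom f$ is $m$-close to $\xi$.
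\end{proof}

The second hypothesis gives control of the rate. We use Bartoszy\'nski's characterization \cite[Theorem~5.14]{Bla}: for fewer than $\addN$ functions $h\in\omega^\omega$, there is one sequence of sets $S(m)$ with $|S(m)|\le m$ such that each $h$ satisfies $h(m)\in S(m)$ for all but finitely many $m$.

\begin{lemma}\label{lem:rate}
Assume $\mathfrak p>\aleph_1$ and $\addN>\aleph_1$, and let $y$ be an array. There are $c:\omega_1\to\omega$ and injections $j_\xi:C^c_\xi\to\omega$ such that for each $\xi$, all but finitely many $\eta\in C^c_\xi$ are $j_\xi(\eta)$-close to $\xi$ in $y$.
\end{lemma}

\begin{proof}
Take $c_0$ from Lemma~\ref{lem:partition}. Let $B_\xi(m)$ be the finite set of those $\eta\in C^{c_0}_\xi$ that are not $2m$-close to $\xi$. Choose $L_\xi(m)$ such that $\eta\mapsto z_\eta\rest L_\xi(m)$ is injective on $B_\xi(m)$. As $\mathfrak b>\aleph_1$, one function $L$ eventually dominates all $L_\xi$. As $\addN>\aleph_1$, there are sets $S(m)$ with $|S(m)|\le m$, and $c_1:\omega_1\to\omega$, such that
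\[
z_\eta\rest L(m)\in S(m)\qquad\text{for all }\eta<\omega_1\text{ and }m\ge c_1(\eta).
\]
Put $c(\eta)=\langle c_0(\eta),c_1(\eta)\rangle$.

Fix $\xi$, and let $B(m)=B_\xi(m)\cap C^c_\xi$. If $m\ge c_1(\xi)$ and $L(m)\ge L_\xi(m)$, then $\eta\mapsto z_\eta\rest L(m)$ maps $B(m)$ injectively into $S(m)$. So $|B(m)|\le m$ for all large $m$.

The finite sets $B(m)$ increase with $m$. List their union without repetitions as $\eta_0,\eta_1,\dots$ in such a way that each $B(m)$ is an initial segment. For large $m$ we have $\eta_m\notin B(m)$ (if $\eta_m$ exists), so $\eta_m$ is $2m$-close to $\xi$. Put $j_\xi(\eta_m)=2m$. The remaining elements of $C^c_\xi$ are $m$-close to $\xi$ for every $m$, and we give them distinct odd values.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Assume $\mathfrak p>\aleph_1$ and $\addN>\aleph_1$. Then to each array $x$ one can attach tests $\sigma_{x,\xi}$, $\xi<\omega_1$, such that there are no arrays $x$ and $y$ each of which passes all tests attached to the other. Consequently,
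\[
\nons\le\covs .
\]
\end{theorem}

\begin{proof}
For each array $x$, take $c^x$ and $j^x_\xi$ from Lemma~\ref{lem:rate}, and write $C^x_\xi$ for $C^{c^x}_\xi$. Define
\[
\sigma_{x,\xi}(\langle m,l\rangle)=
\begin{cases}
\tau_{\eta,\xi}(l)&\text{if }\eta\in C^x_\xi\text{ and }j^x_\xi(\eta)=m,\\
\{0,1\}&\text{if $m$ is not in the range of }j^x_\xi .
\end{cases}
\]
Suppose that $\eta\in C^x_\xi$ is $j^x_\xi(\eta)$-close to $\xi$ in $y$, with witness $l$. Then $y$ violates $\sigma_{x,\xi}$ at the place $\langle j^x_\xi(\eta),l\rangle$, and different $\eta$ give different places. So:
\begin{equation}\label{eq:pass}
\text{if $y$ passes $\sigma_{x,\xi}$, only finitely many $\eta\in C^x_\xi$ are $j^x_\xi(\eta)$-close to $\xi$ in $y$.}
\end{equation}

Assume that $x$ and $y$ pass each other's tests. The pair of colorings $(c^x,c^y)$ is constant on an uncountable set. Let $\xi$ be an element of this set with infinitely many predecessors in it. Then $C^x_\xi\cap C^y_\xi$ is infinite.

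All but finitely many $\eta$ in this intersection are $j^y_\xi(\eta)$-close to $\xi$ in $y$, by Lemma~\ref{lem:rate}. By \eqref{eq:pass}, only finitely many are $j^x_\xi(\eta)$-close to $\xi$ in $y$. So all but finitely many satisfy
\[
j^y_\xi(\eta)<j^x_\xi(\eta).
\]
Exchanging $x$ and $y$ gives the opposite inequality, a contradiction.

Finally, let $Y$ witness $\covs$, and suppose that $|Y|<\nons$. As $\nons\ge\mathfrak b>\aleph_1$, some array $y$ passes $\sigma_{x,\xi}$ for all $x\in Y$ and $\xi<\omega_1$. By the choice of $Y$, some $x\in Y$ passes $\sigma_{y,\xi}$ for all $\xi<\omega_1$. We have just seen that this is impossible.
\end{proof}

\begin{corollary}\label{cor:measure}
Assume $\mathfrak p>\aleph_1$ and $\addN>\aleph_1$. (For example, assume $\MA_{\aleph_1}$ for $\sigma$-linked orders.)
\begin{enumerate}
\item[(a)] $\covNone\le\mathfrak d$.
\item[(b)] Every subset of $(2^\omega)^{\omega_1}$ of size less than $\max(\mathfrak b,\covNone)$ is covered by $\aleph_1$ null sets.
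\item[(c)] Let $\aleph_1<\kappa<\lambda$, with $\kappa$ regular. There is no sequence $(r_\beta)_{\beta<\lambda}$ in $(2^\omega)^{\omega_1}$ such that each null set contains $r_\beta$ for fewer than $\kappa$ many $\beta$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) and (b) follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:connect}. A sequence as in (c) would give $\covNone\ge\lambda$, while $\{r_\beta:\beta<\kappa\}$ would not be covered by $\aleph_1$ null sets. This contradicts (b).
\end{proof}

Part (a) is not a theorem of ZFC, as the random model shows. By Lemmas~\ref{lem:p} and~\ref{lem:sierp}, $\mathfrak p>\aleph_1$ alone does not imply (b), (c) or the conclusion of Theorem~\ref{thm:main}. By Corollary~\ref{cor:fam}, neither does $\MA_{\aleph_1}$ for orders with a strictly positive finitely additive measure.

\subsection{A version for two models}

Another way to get $\covM<\nonM$ is to start with a model of Martin's axiom and force with an $\omega^\omega$-bounding order. The same argument limits this approach.

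\begin{corollary}
Let $V\subseteq W$ be transitive models of ZFC with the same $\omega_1$, both satisfying $\mathfrak p>\aleph_1$ and $\addN>\aleph_1$. If some array in $W$ passes all tests in $V$, then $W$ contains a function that no function of $V$ dominates.

In particular, if $\aleph_1$ random reals are added by the measure algebra to a model of $\MA_{\aleph_1}$, then no further $\omega^\omega$-bounding forcing that preserves $\omega_1$ restores $\MA_{\aleph_1}$, even for $\sigma$-linked orders.
\end{corollary}

\begin{proof}
Use the same $z_\eta$ and $e_\xi$, chosen in $V$, in both models. Let $y\in W$ pass all tests in $V$, and attach tests $\sigma_{y,\xi}$ to it in $W$. As $\mathfrak b>\aleph_1$ in $W$, one function of $W$ dominates all $g_{\sigma_{y,\xi}}$. Suppose that it is dominated by some $g\in V$. Then $x=y^g$ is in $V$, and it passes all $\sigma_{y,\xi}$.

Attach tests $\sigma_{x,\xi}$ to $x$ in $V$. They are passed by $y$. The conclusion of Lemma~\ref{lem:rate} for $c^x$ and $j^x_\xi$ remains true in $W$, so the proof of Theorem~\ref{thm:main} gives a contradiction in $W$.

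For the second claim, let $r$ be the random point of $(2^\omega)^{\omega_1}$. By Lemma~\ref{lem:connect}(a), $y^r$ passes all tests in $V$.
\end{proof}

Whether $\MA_{\aleph_1}$ is consistent with $\covM<\nonM$ remains open. By Theorem~\ref{thm:main} and Lemma~\ref{lem:connect}, a model of both would have to satisfy $\nons<\nonM$ or $\covM<\covs$.

\end{document}
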